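\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\1}{{\bf 1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ii}{{\rm i}}
\newcommand{\dm}{{\rm diam}}

\begin{document}
\title{Graphs with Minimum Algebraic Connectivity:\\
Short Proofs of the Guiduli--Mohar and Aldous--Fill Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guiduli and Mohar conjectured that a large graph of minimum degree $d\ge3$ with the least possible algebraic connectivity is path-like and, away from its two ends, is a chain of copies of $K_{d+1}-e$. Abdi and Ghorbani, and independently Zhu, recently proved this statement and its analogue for regular graphs of odd degree. We give a short, self-contained proof of both. A Pr\"ufer angle attached to the ordered Fiedler vector yields one inequality in which each departure from the chain costs the square of its distance from the nearer end. This inequality takes the place of the stability, replacement and interchange arguments used before. It also determines the minimum up to $O_d(n^{-5})$ and leads quickly to the diameter of near-minimizers and to the Aldous--Fill bound.

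\vspace{4mm}
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C35
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite, simple and connected. The \emph{algebraic connectivity} $\mu(G)$ is the smallest positive eigenvalue of the Laplacian matrix $L(G)$. For a $d$-regular graph, $\tau=d/\mu(G)$ is the \emph{relaxation time} of the simple random walk. Much of the interest in graphs with small $\mu$ comes from the following conjecture, which became a theorem in 2026 \cite{AG1,Zhu}.

\begin{conjecture}[Aldous and Fill {\cite[p.~217]{AF}}]\label{conj:AF}\rm
The largest relaxation time of a regular graph of order $n$ is at most $(1+o(1))\frac{3n^2}{2\pi^2}$, and this is asymptotically exact for even $n$.
\end{conjecture}

\subsection{Minimizers of algebraic connectivity}

A graph is \emph{$\mu$-minimal} in a class if no graph of the same order in that class has smaller $\mu$. The \emph{block-tree} of a graph is the incidence tree of its blocks and cut vertices. A graph with more than one block is \emph{path-like} if this tree is a path. Write $L_d=K_{d+1}-e$, and call the two ends of the missing edge the \emph{terminals}. An \emph{$L_d$ chain} is a sequence of disjoint copies of $L_d$ in which a bridge joins the second terminal of each copy to the first terminal of the next.

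The $\mu$-minimal cubic graphs were found by Guiduli \cite{Gui} and by Brand, Guiduli and Imrich \cite{BGI}. Their algebraic connectivity was estimated in \cite{AGI}, and quartic graphs were treated in \cite{AGI,AGq}. For a general minimum degree $\delta$, the expected answer was as follows.

\begin{conjecture}[Guiduli and Mohar {\cite[p.~88]{GuiT}}]\label{conj:GM}\rm
A $\mu$-minimal graph with $\delta=d$ is path-like, and it becomes an $L_d$ chain when a few blocks are removed at each end.
\end{conjecture}

Abdi and Ghorbani \cite{AGd} formulated versions of this conjecture for regular graphs. They proved Conjecture~\ref{conj:GM} and the version for odd degree in \cite{AG1}. Even degree requires a different block and is the subject of \cite{AG2}; we do not consider it here. Zhu \cite{Zhu} obtained these structure theorems independently.

\subsection{The main results}

Fix $d\ge3$. By \emph{the three classes} we mean the graphs with $\delta=d$, the graphs with $\delta\ge d$, and, when $d$ is odd, the $d$-regular graphs. In the last class the order is even. Our aim is a simple proof of the following theorem.

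\begin{theorem}[{\cite[Theorem~1.3]{AG1}; see also \cite[Theorem~1.2]{Zhu}}]\label{thm:main}
For every $d\ge3$ there exist $N_d$ and $B_d$ with the following property. If $G$ has order $n\ge N_d$ and is $\mu$-minimal in one of the three classes, then $G$ is path-like. Moreover, $G$ consists of an $L_d$ chain and two connected subgraphs, one at each end of the block-tree, of total order at most $B_d$.
\end{theorem}

Let $m_d(n)$ be the minimum of $\mu$ at order $n$ in the chosen class, and let $\la_n$ be the least positive root of
\begin{equation}\label{eq:lambda}
 \la(d+1-\la)^2=4(d-1)\sin^2\frac{(d+1)\pi}{2n}.
\end{equation}
Thus $\la_n=(d-1)\pi^2/n^2+O_d(n^{-4})$. The same proof gives the next statement, whose first part sharpens the error term $O_d(n^{-3})$ of \cite[Corollary~1.4]{AG1}. Its second part is \cite[Theorem~1.5]{AG1}.

\begin{corollary}\label{cor:value}
The following hold in each of the three classes.
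\begin{enumerate}
\item[\rm(i)] $m_d(n)=\la_n+O_d(n^{-5})$.
\item[\rm(ii)] If $G_n$ has order $n$ and $\mu(G_n)/m_d(n)\to1$, then $\dm(G_n)=3n/(d+1)+o(n)$. For $\mu$-minimal graphs the error is $O_d(1)$.
\end{enumerate}
\end{corollary}

For cubic graphs, (i) gives $3/m_3(n)=3n^2/(2\pi^2)+1/2+O(1/n)$, in agreement with \cite{Zhu}. One more lemma allows the degree to vary with the order.

\begin{theorem}[{\cite[Theorem~1.6 and Corollary~1.7]{AG1}}]\label{thm:uniform}
Fix an integer $s\ge3$. As $n\to\infty$, the minimum of $n^2\mu(G)/\delta(G)$ over graphs of order $n$ with $\delta(G)\ge s$ tends to $\min\{(s-1)\pi^2/s,\,8\}$. Furthermore, Conjecture~\ref{conj:AF} is true.
\end{theorem}

\subsection{Outline of the proofs}

The proof of Theorem~\ref{thm:main} in \cite{AG1} has several stages. A comparison of quadratic forms with a path leaves $O_d(n^{2/3})$ exceptional vertices. Resistance and resolvent estimates bound the size of each exceptional piece, interchanges with neighbouring blocks confine these pieces to the ends, and two further arguments exclude branching. The proof in \cite{Zhu}, as outlined in Section~1.4 there, also passes from a path comparison to rearrangements of blocks.

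These stages are needed because the path comparison has an error of order $n^{-3}$, whereas a defect at distance $r$ from an end changes $\mu$ only by about $r^2n^{-5}$. We prove a lower bound that is accurate enough to see every defect:
\begin{equation}\label{eq:sketch}
 n^5\bigl(\mu(G)-\la_n\bigr)\ge c\sum_{\text{defects}}r^2-C.
\end{equation}
A test vector shows that the left side is bounded for a minimizer. Hence all its defects lie within a bounded distance of the ends.

To prove \eqref{eq:sketch}, we sort a Fiedler vector and plot its entries against its partial sums. The resulting points make half a turn about the origin. In suitable coordinates, each $L_d$ block acts as an exact rotation and so contributes no error. A degree count shows that the points turn more slowly at a defect. Finally, one edge change excludes a third end block.

The cut matrix, Lemma~\ref{lem:cuts}, and the idea of starting an interval at each small cut come from \cite{AG1,Zhu}. Our Lemma~\ref{lem:cover} refines the counts of \cite[Lemma~3.1]{AG1}, and its linear inequality replaces the quadratic estimates derived from them. The angle goes back to Pr\"ufer \cite{Pru}, and coordinates in which a period acts as a rotation are familiar for Jacobi matrices; see \cite[Section~3.3]{JSS} and \cite{LO}. Edge switching was applied to this problem in \cite{Gui,AGI}, and our switch adapts \cite[Lemma~5.18]{AG1}. For growing degree we use reciprocal cut sizes, as Zhu \cite{Zhu} does for regular graphs. All the facts we use from these sources are proved below.

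\subsection{Organization}

Section~\ref{sec:prelim} treats ordered Fiedler vectors and the rotation. Section~\ref{sec:local} contains the degree count and the test vector. Inequality \eqref{eq:sketch} is proved in Section~\ref{sec:small}, and Theorem~\ref{thm:main} in Section~\ref{sec:structure}. Sections~\ref{sec:value} and~\ref{sec:uniform} deduce Corollary~\ref{cor:value} and Theorem~\ref{thm:uniform}.

We write $D=d+1$ and $\al=d-1$ throughout. Before Section~\ref{sec:uniform}, $n$ is large in terms of $d$. Implied constants and the positive constants $c,C$ depend only on $d$, and $c,C$ may change from line to line. The notation $A\asymp B$ means $cB\le A\le CB$.

\section{Fiedler vectors and chains}\label{sec:prelim}

This section examines the eigen-equation, first summed over one side of a cut and then on a single copy of $L_d$. Recall that $\mu(G)$ is the minimum of
\[
 \frac{\x^\top L(G)\x}{\|\x\|^2}=\frac1{\|\x\|^2}\sum_{uv\in E(G)}(x_u-x_v)^2
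\]
over nonzero $\x\perp\1$. The minimizers are the \emph{Fiedler vectors}, and they satisfy $\sum_{v\sim u}(x_u-x_v)=\mu(G)x_u$ at every vertex $u$.

\subsection{The Fiedler order}

Let $G$ have order $n$ and $\delta(G)\ge d$, and put $\mu=\mu(G)$. Take a Fiedler vector $\x$ with $\max_v|x_v|=1$, and name the vertices $1,\ldots,n$ so that $x_1\le\cdots\le x_n$. Ties are broken arbitrarily. Put
\[
 a_j=x_{j+1}-x_j,\qquad f_j=-(x_1+\cdots+x_j),\qquad r_j=\min\{j,n-j\}.
\]
Then $f_0=f_n=0$, the sequence $f_j$ is concave, and $0\le f_j\le r_j$.

An edge $uv$ \emph{crosses the cut $j$} if $u\le j<v$. Let $K_{jk}$ count the edges that cross both $j$ and $k$, and put $q_j=K_{jj}$. Thus $q_0=q_n=0$, and $q_j\ge1$ otherwise. Adding the eigen-equations at $1,\ldots,j$ gives
\begin{equation}\label{eq:flux}
 \mu f_j=\sum_{\substack{uv\in E(G)\\u\le j<v}}(x_v-x_u)
 =\sum_{k=1}^{n-1}K_{jk}a_k\ge q_ja_j\qquad(1\le j<n).
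\end{equation}

\begin{lemma}\label{lem:cuts}
If $1\le t\le d$ and $0\le j\le n-t$, then $q_j+q_{j+t}\ge t(D-t)\ge d$.
\end{lemma}
\begin{proof}
Each vertex of $\{j+1,\ldots,j+t\}$ sends at least $D-t$ edges out of this set, and each such edge crosses $j$ or $j+t$.
\end{proof}

\begin{lemma}\label{lem:size}
If $\mu\le10d/n^2$, then $\mu\asymp n^{-2}$, $f_j\asymp r_j$ and $|x_j|+f_j/n\asymp1$ for $1\le j\le n$.
\end{lemma}
\begin{proof}
Let $F=\max_jf_j\le n$. By \eqref{eq:flux}, $1\le x_n-x_1\le n\mu F$. Hence $\mu\ge n^{-2}$ and $F\ge n/(10d)$. Concavity gives $f_j\ge Fr_j/n$. As $\x$ is nondecreasing, $f_k\le f_j-(k-j)x_j$ for all $k$, and so $F\le f_j+n|x_j|$. The upper bounds are clear.
\end{proof}

\subsection{A block acts as a rotation}

We now choose coordinates adapted to an $L_d$ chain. For small $\la>0$, define
\[
 P=\frac{\la}{\al-\la}+\frac\la2,\quad
 Q=\frac{2-\la}{D-\la}-\frac\la2,\quad
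 \kappa=\sqrt{PQ},\quad
 \omega=\frac2D\arctan\sqrt{\frac PQ}.
\]
Both $\kappa^2$ and $\omega^2$ are analytic functions of $\la$ near $0$, and
\begin{equation}\label{eq:series}
 \kappa^2=\frac\la\al+O(\la^2),\qquad
 \omega^2=\frac\la\al+O(\la^2),\qquad
 \kappa=\omega+O(\la^{3/2}).
\end{equation}
Also $\sin^2(D\omega/2)=P/(P+Q)=\la(D-\la)^2/(4\al)$. Therefore \eqref{eq:lambda} says that $\omega(\la_n)=\pi/n$.

Given a real vector $\y$ and an edge directed from $u$ to $v$, consider the complex number
\[
 \zeta(u,v)=-\frac{y_u+y_v}2+\ii\kappa\,\frac{y_v-y_u}\la.
\]

\begin{lemma}\label{lem:rotation}
Suppose that an induced copy of $L_d$ with terminals $s,t$ is joined to the rest of a graph $G$ by just two edges, $us$ and $tv$. If $L(G)\y=\la\y$ holds at the vertices of the copy, then $\zeta(t,v)=e^{\ii D\omega}\zeta(u,s)$.
\end{lemma}
\begin{proof}
Write $\zeta=\zeta(u,s)=-X+\ii\kappa f$ and $\zeta'=\zeta(t,v)=-X'+\ii\kappa f'$. Let $M$ be the mean of $\y$ on the $\al$ nonterminal vertices. The equations at $s$ and $t$, and the mean of the other equations, read
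\[
 \la f+\al(y_s-M)=\la y_s,\quad
 -\la f'+\al(y_t-M)=\la y_t,\quad
 y_s+y_t=(2-\la)M.
\]
Subtracting and adding the first two gives $\la(f+f')=(\al-\la)(y_t-y_s)$ and $f-f'=(D-\la)M$. Since $X=y_s-\la f/2$ and $X'=y_t+\la f'/2$, we get
\[
 X'-X=P(f+f'),\qquad X'+X=Q(f-f').
\]
These are equivalent to $\zeta'-\zeta=\ii\sigma(\zeta'+\zeta)$ with $\sigma=\sqrt{P/Q}$. Hence $\zeta'=\frac{1+\ii\sigma}{1-\ii\sigma}\zeta=e^{\ii D\omega}\zeta$.
\end{proof}

\section{Local estimates and comparison graphs}\label{sec:local}

Here we assign weights to the cuts, to be used as multipliers for the identities \eqref{eq:flux}. We then bound $m_d(n)$ from above.

\subsection{Windows and their weights}

We divide the cuts $1,\ldots,n-1$ into intervals, called \emph{windows}, from left to right. Let $b$ be the first cut not yet used.
\begin{itemize}
\item If $q_b\ge d-1$, take the \emph{short} window $\{b\}$, with weight $\beta_b=1/d$.
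\item If $q_b\le d-2$, take the \emph{long} window $\{b,\ldots,b+d\}$. Here $b+d<n$, by Lemma~\ref{lem:cuts} and $q_n=0$. Put $\epsilon=1$ if the vertex $b+1$ has a neighbour greater than $b+d$, and $\epsilon=0$ otherwise. Set
\[
 \beta_b=\frac1{q_b},\qquad
 \beta_{b+1}=\beta_{b+d}=\frac1{d-q_b+\epsilon},
\]
and give weight zero to the other cuts of the window.
\end{itemize}
A long window with $q_b=1$ and $\epsilon=0$ is \emph{tight}. Every other window is \emph{loose}; these are the defects in \eqref{eq:sketch}. A tight window lying between two tight windows is \emph{good}.

\begin{lemma}\label{lem:cover}
Let $k$ be a cut in a window $W$. Then $\sum_jK_{jk}\beta_j\ge1$, where $j$ runs over $W$ if $W$ is long, and over the cuts with $|j-k|\le1$ and $1\le j<n$ if $W$ is short.
\end{lemma}
\begin{proof}
Suppose that $W$ is short. As $q_k\ge2$, some edge crossing $k$ differs from $\{k,k+1\}$, so it also crosses $k-1$ or $k+1$. That cut is the first or last of its window and has weight at least $1/d$. The sum is therefore at least $(q_k+1)/d\ge1$.

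Now let $W$ be long, starting at $b$. For $k=b$ we have $K_{bb}\beta_b=1$. Let $k=b+t$ with $1\le t\le d$, and let $e_v$ count the neighbours of $v$ in $\{1,\ldots,b\}$. The vertex $b+1$ has at least $d-e_{b+1}-(t-1)$ neighbours greater than $k$. Each $v\in\{b+2,\ldots,k\}$ has at least $1-e_v$ neighbours greater than $b+d$, and $b+1$ has at least $\epsilon$ of them. Thus
\[
 K_{b+1,k}+K_{b+d,k}\ge d-e_{b+1}-(t-1)+\sum_{v=b+2}^k(1-e_v)+\epsilon
 \ge d-q_b+\epsilon.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weight}
The sum $\sum_{j\in W}(\beta_j-1/\al)$ is zero for a tight window $W$, and at most $-c$ for a loose one.
\end{lemma}
\begin{proof}
For a short window the sum is $1/d-1/\al$. For a long window with $q=q_b$ and $\epsilon=0$, it is
\[
 \frac1q+\frac2{d-q}-\frac D\al=-(q-1)\left(\frac1q-\frac2{\al(d-q)}\right).
\]
The last factor is positive, since $q<\al$ and $d-q\ge2$. Taking $\epsilon=1$ makes the sum strictly smaller. For fixed $d$ only finitely many values occur.
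\end{proof}

\begin{lemma}\label{lem:good}
The first and last windows are loose. If a good window starts at $b$, then $b+1,\ldots,b+D$ induce $L_d$ with terminals $b+1$ and $b+D$, and for $j\in\{b,b+D\}$ the only edge crossing $j$ is $\{j,j+1\}$.
\end{lemma}
\begin{proof}
The first window is short because $q_1\ge d$. Consider any tight window, starting at $b$. The vertex $b+1$ has at most $d-1$ greater neighbours, so it is the upper end of the only edge crossing $b$. It follows that $b+D$ has no neighbour in $\{1,\ldots,b+1\}$, and hence has a neighbour greater than itself. In particular $b+D<n$, so the window is not the last.

Suppose that the next window is tight as well. By what we have just seen, the only edge crossing $b+D$ is $\{b+D,b+D+1\}$. The vertices $b+2,\ldots,b+d$ then have all their neighbours in $\{b+1,\ldots,b+D\}$, so this set induces $L_d$ with the stated terminals. For a good window, apply this argument to it and to its predecessor.
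\end{proof}

\subsection{An upper bound for the minimum}

A long chain with bounded ends has algebraic connectivity at most slightly above $\la_n$.

\begin{lemma}\label{lem:upper}
In each of the three classes, $m_d(n)\le\la_n+O(n^{-5})$.
\end{lemma}
\begin{proof}
Write $n=p+mD+p'$ with $p=d+2\le p'\le2d+2$. Form $G$ from an $L_d$ chain with $m$ copies by joining its two free terminals, by bridges, to the roots of graphs $H_p$ and $H_{p'}$ of orders $p$ and $p'$. In the minimum-degree classes these graphs are complete. In the regular class $p$ and $p'$ are odd, and we define $H_k$ on $\mathbb Z_k$, for odd $k\ge d+2$, as follows. Join vertices at cyclic distance at most $(d-1)/2$, and add the edges $\{j,j+(k-1)/2\}$ for $1\le j\le(k-1)/2$. The root $0$ has degree $d-1$ and all other degrees are $d$. In each case $G$ belongs to the class.

Let $\la=\la_n$, so that $\omega=\pi/n$. Define $\y$ to be $-1$ on $H_p$ and $-1+\la p$ at the first terminal. Continue along the chain by solving $L(G)\y=\la\y$, with equal values on the nonterminal vertices of each copy; each equation determines the next value. This ends with a value at the root of $H_{p'}$, which we use on all of $H_{p'}$.

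On the first bridge $\zeta=1-\la p/2+\ii\kappa p$. By \eqref{eq:series}, its modulus is $1+O(n^{-2})$ and its argument is $p\omega+O(n^{-3})$. By Lemma~\ref{lem:rotation}, on the last bridge $uv$ the modulus is the same and the argument is $\pi-p'\omega+O(n^{-3})$. Therefore
\[
 y_v-y_u=\la\bigl(p'+O(n^{-2})\bigr),\qquad y_v=1+O(n^{-2}).
\]
The vector $L(G)\y-\la\y$ vanishes on the chain. Its entries sum to zero on $H_p$, and to $y_v-y_u-\la p'y_v=O(n^{-4})$ on $H_{p'}$. Taking inner products with $\y$ and with $\1$ gives
\[
 \y^\top L(G)\y=\la\|\y\|^2+O(n^{-4}),\qquad \1^\top\y=O(n^{-2}).
\]
Also $\|\y\|^2\ge cn$, since $\operatorname{Re}\zeta\ge1/2$ on a positive proportion of the $m+1$ disjoint bridges. Projecting $\y$ onto $\1^\perp$, we conclude that
\[
 \mu(G)\le\frac{\y^\top L(G)\y}{\|\y\|^2-(\1^\top\y)^2/n}=\la+O(n^{-5}).\qedhere
\]
\end{proof}

\section{Graphs with small algebraic connectivity}\label{sec:small}

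We now prove the precise form of \eqref{eq:sketch}. It does not require $G$ to be a minimizer.

\begin{theorem}\label{thm:key}
Let $G$ have sufficiently large order $n$, with $\delta(G)\ge d$ and $\mu=\mu(G)\le10d/n^2$. Let $\Lambda$ be the set of first cuts of its loose windows. Then
\[
 n^5(\mu-\la_n)\ge c\sum_{b\in\Lambda}r_b^2-C.
\]
\end{theorem}

In this section $G$ is as in the theorem, and $\kappa,\omega$ are evaluated at $\la=\mu$.

\subsection{The angle gained at one cut}

We extend the coordinate $\zeta$ from bridges to all cuts and follow its argument. For $1\le j\le n$, put
\[
 \zeta_j=-x_j-\frac{\mu f_j}2+\ii\kappa f_j,\qquad
 \rho_j=x_j^2+\frac{\mu f_j^2}\al,\qquad
 \phi_j=\frac{\kappa f_j}{\rho_j}.
\]
If $\{j,j+1\}$ is the only edge crossing $j$, then $a_j=\mu f_j$ by \eqref{eq:flux}, so $\zeta_j=\zeta(j,j+1)$ for the vector $\x$. Lemma~\ref{lem:size} and \eqref{eq:series} give
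\[
 \kappa\asymp1/n,\qquad \rho_j\asymp1,\qquad |\zeta_j|\asymp1,\qquad \phi_j\asymp r_j/n.
\]
Let $\theta_j\in[0,\pi]$ be the argument of $\zeta_j$. Since $\zeta_1=|x_1|(1-\mu/2+\ii\kappa)$ and $\zeta_n=-x_n<0$,
\begin{equation}\label{eq:ends}
 \theta_1=\omega+O(n^{-3}),\qquad\theta_n=\pi.
\end{equation}

\begin{lemma}\label{lem:step}
For $1\le j<n$ we have $\phi_{j+1}-\phi_j=O(1/n)$ and
\[
 \theta_{j+1}-\theta_j=\omega+\phi_j\left(a_j-\frac{\mu f_j}\al\right)+O\left(\frac{r_j}{n^3}\right).
\]
\end{lemma}
\begin{proof}
We have $0\le a_j\le\mu f_j=O(r_j/n^2)$ and $|f_{j+1}-f_j|\le1\le r_j$. Together with \eqref{eq:series}, this shows that each of
\[
 \rho_{j+1},\qquad|\zeta_j|^2,\qquad|\zeta_{j+1}|^2,\qquad x_jx_{j+1}+\mu f_j^2/\al
\]
equals $\rho_j+O(r_j/n^2)$. The first assertion follows. Since $f_{j+1}=f_j-x_{j+1}$,
\[
 \operatorname{Im}(\overline{\zeta_j}\,\zeta_{j+1})
 =\kappa(f_jx_{j+1}-f_{j+1}x_j)=\kappa(x_jx_{j+1}+f_ja_j).
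\]
Dividing by $|\zeta_j||\zeta_{j+1}|$ gives
\[
 \sin(\theta_{j+1}-\theta_j)
 =\kappa\,\frac{\rho_j+f_j(a_j-\mu f_j/\al)+O(r_j/n^2)}{\rho_j+O(r_j/n^2)}.
\]
The numerator is bounded, so the right side is $\kappa+\phi_j(a_j-\mu f_j/\al)+O(r_j/n^3)$. Finally, $\zeta_{j+1}-\zeta_j=O(1/n)$ implies $\theta_{j+1}-\theta_j=O(1/n)$. Hence removing the sine costs $O(n^{-3})$, as does replacing $\kappa$ by $\omega$.
\end{proof}

\subsection{Adding the angles}

We use the exact rotation on good windows and Lemma~\ref{lem:step} elsewhere. In this way errors arise only beside loose windows.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
If a good window starts at $b$, then $\theta_{b+D}-\theta_b=D\omega$ by Lemmas~\ref{lem:good} and~\ref{lem:rotation}. Let $S$ be the union of the other windows; note that $1\in S$. By \eqref{eq:ends} and Lemma~\ref{lem:step},
\begin{equation}\label{eq:total}
 \pi-n\omega\le\sum_{j\in S}\left(\phi_ja_j-\frac{\mu f_j\phi_j}\al+\frac{Cr_j}{n^3}\right).
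\end{equation}
A window next to a short window is not good. So for $k\in S$, all the cuts $j$ in Lemma~\ref{lem:cover} lie in $S$. They also satisfy $|j-k|\le d$, whence $\phi_k\le\phi_j+C/n$. That lemma and \eqref{eq:flux} now give
\[
 \sum_{k\in S}\phi_ka_k
 \le\sum_{j\in S}\beta_j\left(\phi_j+\frac Cn\right)\sum_kK_{jk}a_k
 =\sum_{j\in S}\beta_j\left(\phi_j+\frac Cn\right)\mu f_j.
\]
Put $h_j=n^3\mu f_j\phi_j$. Substitution in \eqref{eq:total} yields
\[
 n^3(\pi-n\omega)\le\sum_{j\in S}\Bigl((\beta_j-1/\al)h_j+Cr_j\Bigr).
\]

Here $h_j\asymp r_j^2$, and $h_{j+1}-h_j=O(r_j)$ by Lemma~\ref{lem:step}. On a window starting at $b$, we may thus replace each $h_j$ by $h_b$ at a cost of $O(r_b)$. By Lemma~\ref{lem:weight}, the window contributes at most $Cr_b$ if it is tight, and at most $Cr_b-2cr_b^2$ if it is loose. Every tight window in $S$ has a loose neighbour, to which we charge its contribution. Hence
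\[
 n^3(\pi-n\omega)\le\sum_{b\in\Lambda}(Cr_b-2cr_b^2)\le C'-c\sum_{b\in\Lambda}r_b^2,
\]
with $C'$ depending only on $d$. The last step holds because $Cr-cr^2>0$ for only boundedly many integers $r$, and each value of $r_b$ occurs at most twice.

It remains to pass from $\omega$ to $\mu$. Since $\omega(\la_n)=\pi/n$,
\[
 n^3(n\omega-\pi)=n^5\,\frac{\omega(\mu)^2-\omega(\la_n)^2}{n\omega(\mu)+\pi}
 =\gamma\,n^5(\mu-\la_n)
\]
for some $\gamma\asymp1$, by \eqref{eq:series} and the mean value theorem. Dividing by $\gamma$ finishes the proof.
\end{proof}

\section{The structure of \texorpdfstring{$\mu$}{mu}-minimal graphs}\label{sec:structure}

This section completes the proof of Theorem~\ref{thm:main}. As noted in \cite{AG1}, the class $\delta=d$ needs no separate treatment. From a graph with $\delta>d$ we can remove edges of cycles, one at a time, until $\delta=d$, and this never increases $\mu$. So a minimizer for $\delta=d$ is also one for $\delta\ge d$.

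\subsection{There is no third end block}

The absence of branching does not depend on the preceding estimates, and it holds at every order.

\begin{lemma}\label{lem:path}
If $G$ is $\mu$-minimal among graphs with $\delta\ge d$, or among $d$-regular graphs, then its block-tree is a path (possibly a single node).
\end{lemma}
\begin{proof}
Otherwise the block-tree has three leaves, each a block with exactly one cut vertex. Let $\x$ be a Fiedler vector, and let $\Pi$ be a path in $G$ from a minimum of $\x$ to a maximum. For one of the three blocks, say $B$ with cut vertex $s$, the set $B-s$ contains neither end of $\Pi$. Then $\Pi$ avoids $B-s$. The vertices of $B-s$ have all their neighbours in $B$, so $B$ has at least $D$ vertices and is $2$-connected.

After replacing $\x$ by $-\x$ if necessary, we can find $w\in B-s$ and an edge $uv$ of $\Pi$ such that
\[
 x_w=\max_{z\in B}x_z,\qquad x_u\le x_w\le x_v,\qquad x_u<x_v,\qquad v\notin B.
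\]
Indeed, every entry of $\x$ lies in $[x_u,x_v]$ for some edge $uv$ of $\Pi$ with $x_u<x_v$. If $\x$ is not constant on $B$, choose the sign so that its maximum on $B$ exceeds $x_s$; then $w\ne s$ and $v\ne s$. If $\x$ is constant on $B$, take any $w\in B-s$, and change the sign if $v=s$, which interchanges $u$ and $v$. Note that $u\ne w$ and $wv\notin E(G)$.

\emph{Case 1: $w$ has a neighbour $z\ne u$ that is not adjacent to $u$.} Obtain $G'$ by replacing $uv,wz$ with $wv,uz$. No degree changes. The vertices $w,z$ are still joined by a path in $B$, so $G'$ is connected. The quadratic form of $\x$ changes by $2(x_w-x_u)(x_z-x_v)\le0$.

\emph{Case 2: there is no such neighbour.} Since $v$ is adjacent to $u$ but not to $w$, we have $\deg u>\deg w\ge d$. In particular, the class is $\delta\ge d$. Obtain $G'$ by replacing $uv$ with $wv$. Then $\delta(G')\ge d$, and $G'$ is connected because $u$ and $w$ have a common neighbour. The quadratic form changes by $(x_v-x_w)^2-(x_v-x_u)^2\le0$.

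In both cases, minimality of $G$ makes $\x$ a Fiedler vector of $G'$ with the same eigenvalue. Thus $L(G')\x=L(G)\x$. The entry at $v$ gives $x_w=x_u$. The entry at $u$ gives $x_v=x_z\le x_w$ in Case~1 and $x_v=x_u$ in Case~2. Each contradicts $x_u<x_v$.
\end{proof}

\subsection{The middle chain}

The upper and lower bounds on $\mu$ now locate all loose windows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, $\mu(G)\le\la_n+O(n^{-5})\le10d/n^2$. Theorem~\ref{thm:key} therefore gives
\begin{equation}\label{eq:bounded}
 \sum_{b\in\Lambda}r_b^2\le R^2
\end{equation}
for an integer $R$ depending only on $d$. So every window whose first cut satisfies $R<b<n-R$ is tight. These windows are consecutive. Let $b_0<\cdots<b_k$ be their first cuts; then $b_0\le R+D$ and $b_k\ge n-R-D$.

The windows starting at $b_1,\ldots,b_{k-1}$ are good. By Lemma~\ref{lem:good}, the vertices $b_1+1,\ldots,b_k$ induce an $L_d$ chain. Each of the sets $\{1,\ldots,b_1\}$ and $\{b_k+1,\ldots,n\}$ is left by a single edge, which goes to a free terminal of the chain. These sets therefore induce connected subgraphs, and together they have at most $2R+3D$ vertices. By Lemma~\ref{lem:path}, $G$ is path-like. The two subgraphs lie on opposite sides of the chain, and hence at the two ends of the block-tree.
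\end{proof}

\section{The minimum value and the diameter}\label{sec:value}

Both parts of Corollary~\ref{cor:value} can be read from Theorem~\ref{thm:key}.

\begin{proof}[Proof of Corollary~\ref{cor:value}]
For (i), combine Lemma~\ref{lem:upper} with Theorem~\ref{thm:key} applied to a minimizer.

For (ii), the closed neighbourhoods of every third vertex on a shortest path are disjoint, which gives the classical bound $\dm(G)<3n/D$; see \cite{EPPT}. In the other direction, at most $3|\Lambda|$ windows are not good, so at least $(n-1)/D-3|\Lambda|$ are good. For each good window, a path from vertex $1$ to vertex $n$ uses the incoming bridge and at least two edges of the copy of $L_d$. Thus $\dm(G)\ge3n/D-O(|\Lambda|)$.

For a minimizer, $|\Lambda|=O(1)$ by \eqref{eq:bounded}. In general the $j$th smallest of the numbers $r_b$, $b\in\Lambda$, is at least $j/2$, so $\sum_{b\in\Lambda}r_b^2\ge|\Lambda|^3/12$. If $\mu(G_n)/m_d(n)\to1$, then Theorem~\ref{thm:key} bounds this sum by $o(n^3)$, and $|\Lambda|=o(n)$.
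\end{proof}

\section{Bounds uniform in the minimum degree}\label{sec:uniform}

Corollary~\ref{cor:value} covers each fixed degree, so only degrees tending to infinity remain. Constants in the next lemma are absolute, and $n$ is arbitrary.

\begin{lemma}\label{lem:growing}
If $G$ has order $n$ and $\delta(G)\ge d\ge3$, then
\[
 \frac1{\mu(G)}\le\frac{n^2}{8D}\left(1+O\left(\frac{\log d}d\right)\right).
\]
\end{lemma}
\begin{proof}
Choose $k$ with $f_k$ largest, and put $g(t)=\min\{t(n-k),k(n-t)\}/n$ on $[0,n]$. This function is concave, vanishes at $0$ and $n$, is at most $n/4$, and has integral $k(n-k)/2\le n^2/8$. By \eqref{eq:flux},
\[
 f_k=\frac1n\sum_{u\le k<v}(x_v-x_u)=\sum_{j=1}^{n-1}g(j)a_j
 \le\mu f_k\sum_{j=1}^{n-1}\frac{g(j)}{q_j},
\]
where the first sum is over all pairs of vertices. Hence $1/\mu\le\sum_jg(j)/q_j$.

Let $0=b_0<\cdots<b_m=n$ be the cuts with $q_j<d/2$. By Lemma~\ref{lem:cuts} they are at least $D$ apart. By concavity, their contribution is at most
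\[
 \sum_{l=0}^mg(b_l)\le\frac1D\sum_{l=1}^m(b_l-b_{l-1})\frac{g(b_{l-1})+g(b_l)}2
 \le\frac1D\int_0^ng\le\frac{n^2}{8D}.
\]
For the remaining cuts, split $1,\ldots,n-1$ into at most $2n/D$ intervals of at most $D$ cuts. Within an interval, a cut at distance $t\ge1$ from one of least size has $q_j\ge t(D-t)/2$, again by Lemma~\ref{lem:cuts}. So the sum of $1/q_j$ over the cuts of the interval with $q_j\ge d/2$ is at most
\[
 \frac2d+\sum_{t=1}^d\frac4{t(D-t)}=O\left(\frac{\log d}d\right).
\]
Multiplying by $(2n/D)(n/4)$ gives the error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Any sequence of graphs with $\delta\ge s$ and $n\to\infty$ has a subsequence on which $\delta$ is a constant $d\ge s$ or tends to infinity. Along it, $\liminf n^2\mu/\delta$ is at least $(d-1)\pi^2/d\ge(s-1)\pi^2/s$ in the first case, by Corollary~\ref{cor:value}, and at least $8$ in the second, by Lemma~\ref{lem:growing}.

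The minimizers with $\delta=s$ attain $(s-1)\pi^2/s$ in the limit. For the constant $8$, join cliques of orders $p=\lfloor n/2\rfloor$ and $n-p$ by one edge, as in \cite{AG1}. Then $\delta=p-1$, and a vector that is constant on each clique gives $\mu\le n/(p(n-p))$. Thus $n^2\mu/\delta\le8+o(1)$.

The case $s=3$ gives $\tau\le(1+o(1))3n^2/(2\pi^2)$ uniformly over regular graphs of degree at least three. The cycle has $\tau=1/(1-\cos(2\pi/n))\sim n^2/(2\pi^2)$, which is smaller. Cubic minimizers give asymptotic equality for even $n$, by Corollary~\ref{cor:value}. This proves Conjecture~\ref{conj:AF}.
\end{proof}

\end{document}
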